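\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\IQ{\mathbb Q}
\def\IC{\mathbb C}
\def\IF{\mathbb F}
\def\IZ{\mathbb Z}
\def\fa{\mathfrak a}
\def\ff{\mathfrak f}
\def\fp{\mathfrak p}
\def\eps{\varepsilon}
\def\chibar{\overline{\chi}}
\DeclareMathOperator{\re}{Re}

\title[Small generators of abelian fields]{Small generators of abelian number fields without Linnik's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R04, 11G50; Secondary 11R20, 11L40}
\keywords{Weil height, small generators, Ruppert's question, abelian number fields, character sums}

\begin{document}

\begin{abstract}
We give a short proof that all but finitely many abelian number fields $K$ have a generator of absolute Weil height at most $|\Delta_K|^{1/2d}$, where $d$ is the degree and $\Delta_K$ the discriminant of $K$. This contains a theorem of Widmer for fields of large degree. His proof locates a splitting prime by the method of Linnik's Theorem. We locate a product of splitting primes, for which one contour shift is enough.
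\end{abstract}

\maketitle

\section{Introduction}
In this note we simplify the proof of Widmer's theorem on small generators of abelian number fields. The simpler argument also removes the restriction on the degree and improves the constant.

Let $K$ be a number field of degree $d$ and discriminant $\Delta_K$. For $\alpha\in K$ let $\alpha^{(1)},\ldots,\alpha^{(d)}$ be its images under the embeddings of $K$ in $\IC$, and let $\mathfrak b$ be its denominator ideal. The absolute multiplicative Weil height $H(\alpha)$ is given by
\[
H(\alpha)^d=N\mathfrak b\prod_{i=1}^d\max\{1,|\alpha^{(i)}|\}.
\]
Let $\delta(K/\IQ)$ be the least height of an element that generates $K$. Ruppert \cite[Question 2]{Rupp} asked the following.

\begin{question}[Ruppert, 1998]
Do the number fields $K$ of a given degree $d>1$ satisfy
\begin{equation}\label{eq:Ruppert}
\delta(K/\IQ)\ll_d|\Delta_K|^{\frac{1}{2d}}\,?
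\end{equation}
\end{question}

Ruppert settled the quadratic case, and Vaaler and Widmer \cite{VW} settled the case of fields with a real embedding. For abelian fields Widmer \cite[Theorem 1]{Widmer} found an effectively computable constant $L$ such that, for each $d\geq 4L$, the bound
\begin{equation}\label{eq:Widmer}
\delta(K/\IQ)\leq(25|\Delta_K|)^{\frac{1}{2d}}
\end{equation}
has only finitely many exceptions of degree $d$. His proof needs the full apparatus of Linnik's Theorem, including the log-free zero-density estimate and the Deuring--Heilbronn phenomenon.

Recently Bhargava and Vemulapalli \cite{BV} proved (\ref{eq:Ruppert}) for all number fields. They reduce to CM fields whose real subfield has small discriminant, average Epstein zeta functions over ideal classes, and apply the subconvexity theorem of Michel and Venkatesh. Their constant depends on $d$, so their theorem does not give (\ref{eq:Widmer}). Independently, Frei, Sofos and Widmer \cite[Corollary 1.7]{FSW} deduced (\ref{eq:Ruppert}) from the quasi-Riemann hypothesis for Dedekind zeta functions, a proof of which has been announced (see the introduction of \cite{BV}).

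We prove the following result by classical means.

\begin{theorem}\label{Thm:main}
There are only finitely many abelian number fields $K$ for which the inequality
\[
\delta(K/\IQ)\leq|\Delta_K|^{\frac{1}{2d}},\qquad d=[K:\IQ],
\]
fails.
\end{theorem}

Here the exceptional set is finite for all degrees taken together. In particular (\ref{eq:Widmer}) follows for every $d$.

The proof goes as follows. By Minkowski's theorem it suffices to find an integer $n$ slightly below $|\Delta_K|^{1/2}$ whose prime factors all split completely in $K$. Widmer takes $n$ to be a prime, and to count primes one has to control the zeros of $\zeta_K(s)$. We count all such integers $n$. Up to a harmless factor their generating series is $\zeta_K(s)$ itself, so we only need a lower bound for its residue and an upper bound on one vertical line. Any power saving over the convexity bound will do.

Such a saving follows from Burgess' character sum estimate \cite{Burgess}, and a reader content to quote it needs only Sections \ref{sec:products} and \ref{sec:proof}. Burgess' estimate rests on Weil's Riemann hypothesis for curves. To show that nothing so deep is involved, we prove a weaker but sufficient estimate by elementary means in Section \ref{sec:sums}.

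The individual ideas have clear precedents. The use of Minkowski's theorem is due to Vaaler and Widmer \cite{VW}, whose criterion already allows products of distinct primes, as is pointed out in \cite{Widmer}. Comparing Burgess' estimate with Siegel's theorem is the method by which Pollack \cite{Pollack} bounded the least splitting prime of an abelian field; it goes back to Linnik and A.~I.~Vinogradov, and to Elliott. Subconvexity is also compared with the residue in \cite{BV}. Widmer remarks that it is not clear how Pollack's method could place a splitting prime in the required interval. Our observation is that it does place a product of splitting primes there.

We quote two analytic estimates, both for a non-principal Dirichlet character $\chi$ modulo $q$. The first is the P\'olya--Vinogradov inequality \cite[Theorem 9.18]{MV},
\begin{equation}\label{eq:PV}
S_\chi(N):=\sum_{1\leq n\leq N}\chi(n)\ll q^{1/2}\log q.
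\end{equation}
The second is
\begin{equation}\label{eq:Siegel}
|L(1,\chi)|\gg q^{-\eps}.
\end{equation}
For real $\chi$ this is Siegel's theorem \cite[Theorem 11.14]{MV}, and for complex $\chi$ it follows from the classical bound $|L(1,\chi)|\gg1/\log q$ \cite[Theorem 11.4]{MV}. Here and below $\eps>0$ is arbitrarily small and may change from line to line. Implied constants depend at most on $\eps$.

\section{Short character sums}\label{sec:sums}
Throughout this section $\chi$ is a primitive character modulo $q>1$. We run Burgess' argument with shifts by products (cf.\ \cite[Chapter 12]{IK}), and we replace Weil's bound by an elementary one of the kind found by Davenport \cite{Davenport}. For integers $a,b,c,e$ put
\[
T(a,b,c,e)=\sum_{x\bmod q}\chi\big((x-a)(x-b)\big)\,\chibar\big((x-c)(x-e)\big).
\]

\begin{lemma}\label{lem:complete}
With $D=(e-a)(e-b)(e-c)$ we have $T(a,b,c,e)\ll q^{5/6+\eps}\gcd(D,q)$.
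\end{lemma}

\begin{proof}
By the Chinese remainder theorem it suffices to show that $T\ll q^{5/6}\gcd(D,q)$, with an absolute constant, when $q=p^k$ is a prime power.

First let $q=p$. We work in $\IF_p$, and we may assume $e\neq a,b,c$. Recall that $\sum_x\chi(x-u)\chibar(x-v)$ is $p-1$ if $u=v$ and $-1$ otherwise. This gives $|T|\leq 2$ if $a=c$. It also gives
\begin{equation}\label{eq:meansquare}
\sum_{\lambda\in\IF_p}|U(\lambda)|^2\leq p^2,\qquad\text{where }\ U(\lambda)=\sum_{y\in\IF_p}\chi\big(y(y-\lambda)\big)\chibar(y-1).
\end{equation}
For $a\neq c$ we substitute $y=g(x)=\frac{(c-e)(x-a)}{(c-a)(x-e)}$. Then $y$, $y-g(b)$ and $y-1$ are non-zero constant multiples of $\frac{x-a}{x-e}$, $\frac{x-b}{x-e}$ and $\frac{x-c}{x-e}$. As $x$ runs over $\IF_p\setminus\{e\}$, the variable $y$ runs over all elements of $\IF_p$ but one. Hence
\begin{equation}\label{eq:TU}
|T(a,b,c,e)|\leq|U(g(b))|+1.
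\end{equation}
We claim that $U(\lambda)\ll p^{3/4}$ for all $\lambda$. We have $U(1)=-1$, and $U(0)$ is up to sign a Jacobi sum, of modulus at most $\sqrt p$. For $\lambda\neq0,1$ we expand $|U(\lambda)|^2$ and write the second variable as $y/t$, which gives
\[
|U(\lambda)|^2=\sum_{t\neq0}\chi(t)\big(T(\lambda,t,1,\lambda t)-1\big).
\]
For $t\neq1,1/\lambda$ inequality (\ref{eq:TU}) applies to the sum $T$ on the right, with
\[
g(b)=\frac{(1-\lambda t)(t-\lambda)}{(1-\lambda)^2\,t}.
\]
This function of $t$ takes each value at most twice. By (\ref{eq:meansquare}) and Cauchy's inequality we get $|U(\lambda)|^2\leq2\sum_\mu|U(\mu)|+O(p)\ll p^{3/2}$, as claimed.

Now let $q=p^k$ with $k\geq2$, and put $j=\lfloor k/2\rfloor\geq k/3$. Let $P=(x-a)(x-b)$ and $Q=(x-c)(x-e)$. The polynomial $G=P'Q-PQ'$ has degree at most $2$, and $G(e)=-D$. If $p\nmid P(x)Q(x)$, then replacing $x$ by $x+p^{k-j}z$ multiplies the summand of $T$ by $\chi\big(1+p^{k-j}zG(x)/(P(x)Q(x))\big)$. As $\chi$ is primitive, $u\mapsto\chi(1+p^{k-j}u)$ is an additive character of order $p^j$. Averaging over $z$ modulo $p^j$ therefore shows that
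\[
|T|\leq\#\{x\bmod q\,:\,p^j\mid G(x)\}.
\]
Write $\gcd(D,q)=p^v$. We may assume $v<j$, as otherwise $|T|\leq q$ suffices. Put $m=\lceil(j-v)/2\rceil$. If three solutions of $p^j\mid G(x)$ were pairwise incongruent modulo $p^m$, then Lagrange interpolation at these points would give $p^{j-2(m-1)}\mid G(e)$. This is impossible because $j-2(m-1)>v$. Hence $|T|\leq2qp^{-m}\leq2q^{5/6}p^{v/2}$.
\end{proof}

\begin{proposition}\label{Prop:sums}
For $N\geq1$ we have $S_\chi(N)\ll N^{3/5}q^{11/60+\eps}$.
\end{proposition}

\begin{proof}
We may assume that $N$ is an integer, and by (\ref{eq:PV}) that $N\leq q^{11/20}$. Put
\[
Y=N^{3/5}q^{11/60},\qquad B=\lfloor q^{1/12}\rfloor,\qquad R=Y/B,\qquad f(x)=\sum_{b=1}^B\chi(x-b).
\]
Then $R\geq1$ and $NR\ll q$.

The moment $\sum_{x\bmod q}|f(x)|^4$ is the sum of $T(a,b,c,e)$ over $1\leq a,b,c,e\leq B$. In all but at most $3B^2$ of these quadruples some entry differs from the other three. By the symmetries of $|T|$ we may take this entry to be $e$. Since $\sum_{m\leq B}\gcd(m,q)\leq B\tau(q)$, where $\tau$ is the divisor function, Lemma \ref{lem:complete} gives
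\[
\sum_{x\bmod q}|f(x)|^4\ll qB^2+q^{5/6+\eps}B^4\ll q^{1+\eps}B^2.
\]

Let $\mathcal R$ be the set of positive integers $r\leq R$ coprime to $q$. By M\"obius inversion, $|\mathcal R|\geq\max\{1,R\phi(q)/q-\tau(q)\}\gg Rq^{-\eps}$. For $r\in\mathcal R$ and $1\leq b\leq B$ the sum $\sum_{n=1}^N\chi(n-rb)$ differs from $S_\chi(N)$ by at most $2Y$. Averaging over $r$ and $b$ we find
\[
|S_\chi(N)|\leq2Y+\frac{1}{|\mathcal R|B}\sum_{x\bmod q}\nu(x)|f(x)|,
\]
where $\nu(x)$ counts the pairs $(n,r)$ with $1\leq n\leq N$, $r\in\mathcal R$ and $n\equiv rx\pmod q$.

The sum $\sum_x\nu(x)^2$ counts the solutions of $nr'\equiv n'r\pmod q$. As $NR\ll q$, each pair $(n,r')$ leaves $O(1)$ values for the integer $n'r$, and so $O(q^\eps)$ pairs $(n',r)$. Thus $\sum_x\nu(x)^{4/3}\leq\sum_x\nu(x)^2\ll NRq^\eps$, and H\"older's inequality yields
\[
S_\chi(N)\ll Y+q^\eps\,\frac{(NR)^{3/4}(qB^2)^{1/4}}{RB}=Y+q^\eps\left(\frac{N^3q}{YB}\right)^{1/4}\ll q^\eps Y.\qedhere
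\]
\end{proof}

\section{Products of splitting primes in a given interval}\label{sec:products}
Let $K$ be an abelian number field of degree $d\geq2$, and write $\Delta=|\Delta_K|$. The characters of $K$ form a group of $d$ primitive Dirichlet characters $\chi$, with conductors $q_\chi$, and
\begin{equation}\label{eq:factor}
\zeta_K(s)=\zeta(s)\prod_{\chi\neq1}L(s,\chi),\qquad\Delta=\prod_{\chi}q_\chi
\end{equation}
(see \cite[Theorems 4.3 and 3.11]{Washington}).

\begin{proposition}\label{Prop:products}
There is an absolute constant $C_0$ with the following property. If $\Delta>C_0^d$, then there is an integer $n$ with
\[
(2/\pi)^{d/2}\Delta^{1/2}<n\leq\Delta^{1/2}
\]
all of whose prime factors split completely in $K$.
\end{proposition}

\begin{proof}
The letter $C$ denotes constants that depend only on $\eps$. Let $E(s)$ be the product of $1-N\fp^{-s}$ over the prime ideals $\fp$ of $K$ lying above primes that do not split completely. For $\re s>1$ we have
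\[
\zeta_K(s)E(s)=\prod_{p\text{ splits completely}}(1-p^{-s})^{-d}=\sum_{n\geq1}a_nn^{-s},
\]
and $a_n=0$ unless all prime factors of $n$ split completely. We bound $E(s)$ and $\zeta_K(s)$ for $\re s\geq3/5$.

Since $K/\IQ$ is Galois, each $\fp$ occurring in $E(s)$ is either ramified or of degree at least $2$. So $E(s)$ is holomorphic for $\re s>1/2$, and for $\re s\geq3/5$ we have
\begin{equation}\label{eq:E}
|E(s)|^{\pm1}\leq\zeta(6/5)^d\prod_{\fp\text{ ramified}}3\leq C^d\Delta^\eps.
\end{equation}
For the last step, note that $3\leq N\fp^\eps$ for all but at most $3^{1/\eps}d$ prime ideals, and that the product of the ramified prime ideals divides the different, which has norm $\Delta$.

For $\chi\neq1$ we have $L(s,\chi)=s\int_1^\infty S_\chi(x)x^{-s-1}\,dx$. Using Proposition \ref{Prop:sums} for $x\leq q_\chi^2$, and $|S_\chi(x)|\leq q_\chi$ for larger $x$, we get $L(s,\chi)\ll|s|q_\chi^{11/60+\eps}$ for $\re s\geq3/5$. In the same half-plane $\zeta(s)\ll|s|$ as long as $|s-1|\geq2/5$. By (\ref{eq:factor}),
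\begin{equation}\label{eq:zeta}
|\zeta_K(s)|\leq C^d|s|^d\Delta^{11/60+\eps}\qquad(\re s\geq3/5,\ |s-1|\geq2/5).
\end{equation}
By (\ref{eq:factor}) and (\ref{eq:Siegel}), the residue $\kappa$ of $\zeta_K(s)$ at $s=1$ satisfies
\begin{equation}\label{eq:residue}
\kappa\geq C^{-d}\Delta^{-\eps}.
\end{equation}

Put $\theta=9/10$, and let $w$ be the multiplicative convolution of $d+2$ copies of the indicator function of $[\theta,1]$. Then $w$ is continuous and supported in $[\theta^{d+2},1]$, and its Mellin transform is
\[
W(s)=\left(\frac{1-\theta^s}{s}\right)^{d+2}.
\]
We have $\theta^4>2/\pi$, and so $\theta^{d+2}\geq\theta^{2d}>(2/\pi)^{d/2}$. Suppose that there is no integer $n$ as in the statement. Then Mellin inversion gives
\[
0=\sum_{n\geq1}a_nw\big(n\Delta^{-1/2}\big)=\frac{1}{2\pi i}\int_{\re s=2}\zeta_K(s)E(s)W(s)\Delta^{s/2}\,ds.
\]
In the region of (\ref{eq:zeta}) the integrand has modulus at most $C^d\Delta^{11/60+(\re s)/2+\eps}|s|^{-2}$. We may therefore move the line of integration to $\re s=3/5$, passing only the pole at $s=1$. Since $W(1)=10^{-d-2}$, we obtain
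\[
\kappa E(1)10^{-d-2}\Delta^{1/2}\leq C^d\Delta^{29/60+\eps}.
\]
Together with (\ref{eq:E}) and (\ref{eq:residue}) this gives
\begin{equation}\label{eq:final}
\Delta^{1/60-\eps}\leq C^d.
\end{equation}
Taking $\eps=1/120$ in (\ref{eq:final}) we get $\Delta\leq C_0^d$ with an absolute constant $C_0$.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{sec:proof}
The case $K=\IQ$ is trivial, so we keep the notation of Section \ref{sec:products}. The conductor $\ff$ of $K$ is the least common multiple of the $q_\chi$. If a prime power $p^k>1$ divides $\ff$, then the characters with $p^k\nmid q_\chi$ form a proper subgroup, and so $p^k$ divides at least $d/2$ of the $q_\chi$. Hence (\ref{eq:factor}) gives the well-known bound $\ff\leq\Delta^{2/d}$. The fields with $\Delta\leq C_0^d$ thus lie in cyclotomic fields of conductor at most $C_0^2$, and so they are finite in number. We assume from now on that $\Delta>C_0^d$, and we construct a generator as in \cite{VW}.

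Suppose first that $K$ is totally real. Minkowski's linear forms theorem gives an algebraic integer $\alpha\neq0$ in $K$ with $|\alpha^{(1)}|\leq\Delta^{1/2}$ and $|\alpha^{(i)}|<1$ for $i\geq2$. Its norm is a non-zero integer, so $|\alpha^{(1)}|>1$. Thus $\alpha^{(1)}$ differs from every other $\alpha^{(i)}$, which means that $K=\IQ(\alpha)$. Moreover $H(\alpha)^d=|\alpha^{(1)}|\leq\Delta^{1/2}$.

Otherwise $K$ is totally complex. Let $n=\prod p^{k_p}$ be the integer from Proposition \ref{Prop:products}. For each $p\mid n$ choose one prime ideal $\fp_p$ above $p$, and put $\fa=\prod\fp_p^{k_p}$, so that $N\fa=n$. The lattice $\fa^{-1}\subset\IC^{d/2}$ has covolume $2^{-d/2}\Delta^{1/2}/n$, and the open unit polydisc has volume
\[
\pi^{d/2}>2^d\cdot2^{-d/2}\Delta^{1/2}/n.
\]
By Minkowski's convex body theorem there is a non-zero $\alpha\in\fa^{-1}$ with $|\alpha^{(i)}|<1$ for all $i$. Its denominator ideal divides $\fa$, and therefore $H(\alpha)^d\leq n\leq\Delta^{1/2}$.

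The norm of $\alpha$ has modulus less than $1$, so $\alpha$ is not integral. Hence it has negative valuation at some $\fp_p$, and at no other prime ideal above this $p$. An automorphism of $K$ that fixes $\alpha$ must then fix $\fp_p$, and so it is the identity, because $p$ splits completely. Thus $K=\IQ(\alpha)$, and Theorem \ref{Thm:main} is proved. \qed

\medskip
We close with a remark on effectivity. The only ineffective ingredient is Siegel's theorem, and it can be avoided when $d>60$, a range which contains the range $d\geq4L$ of \cite{Widmer}. Indeed, by \cite[Theorem 11.4, Corollary 11.8 and Theorem 11.11]{MV} we have $|L(1,\chi)|\gg1/\log\ff$ for all non-trivial characters of $K$ but at most one, and $L(1,\chi)\gg\ff^{-1/2}$ for that one, with effective constants. As $\ff\leq\Delta^{2/d}$, we get effective versions of (\ref{eq:residue}) and (\ref{eq:final}) in which the exponent of $\Delta$ is lowered by $1/d$. So the exceptional fields of degree greater than $60$ have effectively bounded conductor.

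\end{document}
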